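\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Sharp conditions for the persistence of steady-states\\ on dense and sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a steady-state of a graphon dynamical system is inherited by the finite networks that approximate the graphon. The steady-state is assumed only to be bounded and to have an invertible linearization. For networks with bounded weights we give a necessary and sufficient condition for nondegenerate persistence in the supremum norm. We also show that, for confined dynamics, cut-norm convergence alone gives persistence in the mean. This corrects and extends a theorem of Bramburger, Holzer and Williams. On random graphs with $n$ vertices and degrees of order $d$, uniform persistence holds precisely when $d\gg\log n$, and the error has exact order $\sqrt{\log n/d}$. When $d$ is comparable to $\log n$, existence is decided by $n$ decoupled equations. Stability carries over in these regimes under a condition on the individual vertices. For confined monostable dynamics, persistence in the mean extends to every sequence converging in cut norm, and hence to all $d\to\infty$. A counterexample shows that monostability cannot be dropped from this last theorem.
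\end{abstract}

\section{Introduction}

This paper concerns the steady-states of networked differential equations
\begin{equation}\label{eq:net}
 \frac{\drm u_i}{\drm t}=G_i(u):=f(x_i,u_i)+\frac1n\sum_{j=1}^nA_{ij}D(u_i,u_j),\qquad i=1,\dots,n.
\end{equation}
Vertex $i$ carries a state $u_i\in\R^m$ and a label $x_i\in[0,1]$, and the nonnegative matrix $A$ records the connections. Coupled oscillators, neuronal populations and ecological communities are all modelled in this way. When $A$ is large and irregular, it is customary to replace it by a graphon $W$ and to study
\begin{equation}\label{eq:cont}
 \frac{\partial u}{\partial t}(t,x)=f(x,u(t,x))+\int_0^1W(x,y)D(u(t,x),u(t,y))\,\drm y.
\end{equation}
Solutions of the two initial value problems stay close for finite times, on dense graphs \cite{Med14} and on sparse ones \cite{KVM,Med19}. This does not tell us whether a steady-state $u^*$ of \eqref{eq:cont} is accompanied by an exact steady-state of \eqref{eq:net}.

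The closest earlier work is that of Bramburger, Holzer and Williams \cite{BHW}. They take scalar states, bounded weights, and a graphon whose rows vary continuously in $L^1$. Their $u^*$ is continuous, and its linearization is invertible with a negative multiplication part. Their Theorem~3.1 asserts that cut-norm convergence and uniform convergence of the degrees yield steady-states converging uniformly to $u^*$. Their Theorem~3.2 asserts that stability is inherited. Saddle-node bifurcations in dense Kuramoto networks are treated under the same convergence assumptions in \cite{BH}. Other results concern particular classes of models. They include equilibria of graphon games \cite{PO,ElK}, contractive linear systems on sparse graphs \cite{LL}, and vertex-wise bounds near a pitchfork bifurcation in opinion dynamics \cite{XBSJ}.

The hypotheses of \cite[Theorem~3.1]{BHW} are not quite sufficient when $u^*$ is nonconstant, as we show in Section~\ref{sec:counter}. On the other hand, most of them can be removed. We allow vector states, measurable $W$ and $u^*$, and any invertible linearization, and we prove the following.
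\begin{enumerate}
\item For bounded weights, an explicit condition on the rows of $A$ is necessary and sufficient for uniform, nondegenerate persistence. If the dynamics are confined, cut-norm convergence alone gives steady-states converging in $L^1$.
\item On random graphs with degrees of order $d\gg\log n$, the supremum error has order $\sqrt{\log n/d}$. Both the rate and the range of $d$ are optimal for every system whose interaction does not vanish at $u^*$.
\item For $d\ge c\log n$, with any $c>0$, existence reduces to solving one equation in $\R^m$ for each vertex. This produces thresholds with sharp constants.
\item For confined monostable dynamics, $L^1$ persistence holds on all sequences converging in cut norm, however sparse.
\end{enumerate}
As an illustration of the third item, consider the competitive Lotka--Volterra model with interaction strength $1/d$ on an Erd\H{o}s--R\'enyi graph of mean degree $d=c\log n$. With high probability, a steady-state containing all $n$ species exists if $c>1/(2\log2-1)$, and none exists if $c<1/(2\log 2-1)$.

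The proof in \cite{BHW} iterates a Newton map in the supremum norm. On sparse graphs the inverse Jacobian need not be bounded in that norm. We therefore solve a truncated problem in $L^2$ and then show that the truncation is inactive. For this we use a leave-one-out argument, a technique borrowed from high-dimensional statistics \cite{AFWZ,CFMW}. Our estimate must hold simultaneously for all states of a set of exceptional vertices, whose equations are then solved by the Brouwer degree. The linear steps are in the spirit of the classical approximation theory of compact operators \cite{Ans}.

Section~\ref{sec:graphons} introduces the networks, and Section~\ref{sec:main} states the results. The proofs occupy Sections~\ref{sec:exist}--\ref{sec:sparse}. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:disc} records what remains open.

\section{Graphs and Graphons}\label{sec:graphons}

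\subsection{Kernels and their norms}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For an integrable kernel $E$ we write $T_Ev(x)=\int_0^1E(x,y)v(y)\,\drm y$ and $\|E\|_\square=\sup_{S,T}|\int_{S\times T}E|$. By \cite[Section~4 and Lemma~E.6]{Janson},
\begin{equation}\label{eq:cut}
 \|T_E\|_{\infty\to1}\le4\|E\|_\square,\qquad\text{and}\qquad \|T_E\|_{2\to2}\le2\sqrt2\,\|E\|_\square^{1/2}\quad\text{if }|E|\le1 .
\end{equation}

We identify a vector $v=(v_1,\dots,v_n)$ with the step function equal to $v_i$ on $I_i=[\frac{i-1}n,\frac in)$. Thus $\|v\|_2^2=\frac1n\sum_i|v_i|^2$. We write $|v|$ for the vector of Euclidean norms $|v_i|$. Inequalities between vectors are entrywise, with scalars read as constant vectors.

A matrix $A$ defines the step kernel $W_A$, equal to $A_{ij}$ on $I_i\times I_j$. Its operator acts on step functions as the matrix $P=A/n$. If $P$ is symmetric and nonnegative, its norms on $L^1$, $L^2$ and $L^\infty$ are at most its largest row sum $\|P\one\|_\infty$. The letters $c,C$ denote positive constants independent of $n$ and of the vertex, and we usually suppress the index $n$.

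\begin{lem}\label{lem:mult}
Let $S\subset\R^m$ be compact and let $\phi$ be continuous on $S\times S$. Let $\|\cdot\|$ denote either $\|\cdot\|_{2\to2}$ or $\|\cdot\|_{\infty\to1}$. Suppose that $\|T_{E_n}\|\to0$ and $\sup_n\|T_{|E_n|}\|<\infty$. Then the operators with kernels $E_n(x,y)\phi(a(x),b(y))$ tend to zero in $\|\cdot\|$, uniformly over measurable $a,b:[0,1]\to S$.
\end{lem}

\begin{proof}
This is clear when $\phi(s,t)$ is a finite sum of products $\phi_1(s)\phi_2(t)$. Such sums are uniformly dense, and a uniform error $\varepsilon$ in $\phi$ contributes at most $\varepsilon\|T_{|E_n|}\|$.
\end{proof}

\subsection{Deterministic and random networks}

Let $\bar A$ be a symmetric $n\times n$ matrix with entries in $[0,1]$, and put $\bar P=\bar A/n$. In the \emph{deterministic model} we take $A=\bar A$. This includes any given sequence of dense graphs.

In the \emph{random model} $\bar A$ has zero diagonal, and we fix $p=p_n\in(0,1]$ and $d=np$. We take independent Bernoulli variables $\xi_{ij}=\xi_{ji}$, $i<j$, with means $p\bar A_{ij}$. We set $\xi_{ii}=0$ and $A=\xi/p$, so that $P=\xi/d$.

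Statements about the random model hold with high probability, that is, on events whose probability tends to one. On these events $o(1)$ denotes a deterministic null sequence.

\begin{lem}\label{lem:prob}
In the random model the following hold.
\begin{enumerate}[(a)]
\item If $|a_j|\le1$ and $0<t\le1$, then $\mathbb P\big(|((P-\bar P)a)_i|>t\big)\le2e^{-dt^2/3}$.
\item If $0\le a_j\le2$ and $\lambda>0$, then $\mathbb P\big((Pa)_i>e^{2\lambda}\|a\|_1+\frac{2\log n}{\lambda d}\big)\le n^{-2}$.
\item If $d\ge c\log n$, then with high probability $\|P\one\|_\infty\le C$ and $\|P-\bar P\|_{2\to2}\le Cd^{-1/2}$.
\item If $d\to\infty$, then $\|W_A-W_{\bar A}\|_\square\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Bernstein's inequality. Part (b) follows from Markov's inequality and
\[
 \mathbb E\,e^{\lambda d(Pa)_i}\le\exp\Big(p\sum_j(e^{\lambda a_j}-1)\Big)\le\exp\big(\lambda de^{2\lambda}\|a\|_1\big).
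\]
The first bound in (c) is (b) with $a=\one$. The second is \cite[Theorem~5.2]{LR}. That theorem states that if edges are independent with probabilities at most $d/n$ and $d\ge c\log n$, then $\|\xi-\mathbb E\xi\|\le C\sqrt d$ with probability at least $1-1/n$. For (d), Bernstein's inequality shows that a given pair of vertex sets has discrepancy above $t\le 1$ with probability at most $2e^{-t^2dn/6}$. There are $4^n$ such pairs.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Problem setting}

Our conditions involve the vector field seen by one vertex when all of its neighbours are held at the continuum solution. For a bounded function $u^*$ and a vector $\bar u$ approximating it, define the \emph{frozen fields}
\[
 g^*_x(s)=f(x,s)+\int_0^1W(x,y)D(s,u^*(y))\,\drm y,\qquad g_i(s)=f(x_i,s)+\sum_jP_{ij}D(s,\bar u_j).
\]
Then $u^*$ is a steady-state of \eqref{eq:cont} when $g_x^*(u^*(x))=0$ for almost every $x$. The linearization there is $\cL=-\cQ+\cK$, where
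\[
 \cQ(x)=-(g^*_x)'(u^*(x)),\qquad \cK v(x)=\int_0^1W(x,y)D_2(u^*(x),u^*(y))v(y)\,\drm y.
\]
Here $D_1,D_2$ are the partial derivatives of $D$. On the network we put
\[
 r_i=g_i(\bar u_i)=G_i(\bar u),\qquad Q_i=-g_i'(\bar u_i).
\]
We write $\bar r_i,\bar Q_i$ for the same quantities computed with $\bar A$ in place of $A$.

\subsection{Assumptions and main results}

\begin{hyp}\label{h:smooth}
The functions $f:[0,1]\times\R^m\to\R^m$ and $D:\R^m\times\R^m\to\R^m$ are continuous and have continuous first derivatives in the state variables. The labels satisfy $\max_i|x_i-i/n|\to0$.
\end{hyp}

\begin{hyp}\label{h:sol}
The function $u^*\in L^\infty$ is a steady-state of \eqref{eq:cont}, and $\cL$ is invertible on $L^2$.
\end{hyp}

\begin{hyp}\label{h:graph}
We have $\|W_{\bar A}-W\|_\square\to0$. The vectors $\bar u$ are uniformly bounded and $\|\bar u-u^*\|_1\to0$.
\end{hyp}

In the setting of \cite{BHW}, invertibility on $L^2$ and on $C[0,1]$ are equivalent \cite[Lemma~5.1]{BHW}. The condition that replaces degree convergence is
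\begin{equation}\label{U}\tag{U}
 \|\bar r\|_\infty\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\max_i|\bar Q_i^{-1}|<\infty .
\end{equation}
It is automatic for the usual sampling schemes, as the next lemma shows. The proof is in Appendix~\ref{app:sample}.

\begin{lem}\label{lem:sample}
Assume Hypotheses~\ref{h:smooth} and \ref{h:sol}, and let $\bar u_i=u^*(x_i)$. In each of the following cases Hypothesis~\ref{h:graph} and \eqref{U} hold, and the distance from $\bar Q_i$ to the essential range of $\cQ$ tends to zero uniformly in $i$.
\begin{enumerate}[(a)]
\item The $x_i$ are the order statistics of $n$ independent uniform points, and $\bar A_{ij}=W(x_i,x_j)$ for $i\ne j$. Here the conclusions hold with high probability, and $\|\bar r\|_\infty\le C\sqrt{\log n/n}$.
\item The function $u^*$ is continuous, $\|W_{\bar A}-W\|_\square\to0$, and $\sup_{x,t}\big|\int_0^t(W_{\bar A}-W)(x,y)\,\drm y\big|\to0$. If $u^*$ is constant, it suffices to take $t=1$.
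\end{enumerate}
\end{lem}

In case (a) the theorems below are applied conditionally on the labels. Case (b) covers continuous graphons and small-world graphons sampled on a grid.

\begin{thm}\label{thm:unif}
Assume Hypotheses~\ref{h:smooth}--\ref{h:graph}.
\begin{enumerate}[(i)]
\item In the deterministic model, \eqref{U} holds if and only if there are steady-states $u_n$, for all large $n$, with $\|u_n-\bar u\|_\infty\to0$ and $\limsup_n\|G'(u_n)^{-1}\|_{2\to2}<\infty$. In that case
\[
 c\|\bar r\|_\infty\le\|u_n-\bar u\|_\infty\le C\|\bar r\|_\infty .
\]
\item In the random model, assume \eqref{U} and $d/\log n\to\infty$. With high probability there is a steady-state $u_n$ with
\[
 \|u_n-\bar u\|_\infty\le C\big(\|\bar r\|_\infty+\sqrt{\log n/d}\,\big).
\]
\item In the random model, assume that $1\le d\le n/2$ and that $W(x,y)D(u^*(x),u^*(y))$ is not almost everywhere zero. With high probability every steady-state $u$ satisfies
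\[
 \|u-\bar u\|_\infty\ge c\min\big\{1,\sqrt{\log n/d}\,\big\}.
\]
\end{enumerate}
In (i) and (ii), $u_n$ is the only steady-state in a supremum-norm ball about $\bar u$ whose radius does not depend on $n$.
\end{thm}

Outside the range of Theorem~\ref{thm:unif}(i) and (ii), some vertices may have to lie far from $\bar u$. We say that uniformly bounded vectors $u_n$ \emph{converge on neighbourhoods} if
\begin{equation}\label{eq:nbhd}
 \|u_n-\bar u\|_1+\big\|P|u_n-\bar u|\big\|_\infty\to0 .
\end{equation}
In the deterministic model this is just $L^1$ convergence, because $P|v|\le\|v\|_1$.

A continuous map $g:\R^m\to\R^m$ has a \emph{$(\gamma,R)$-robust zero} if there is an open set $U\subset\{|s|<R\}$ with $|g|\ge\gamma$ on $\partial U$ and Brouwer degree $\deg(g,U,0)\ne0$. For $m=1$ this means that on $[-R,R]$ the function $g$ takes both a value at least $\gamma$ and a value at most $-\gamma$.

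\begin{thm}\label{thm:frozen}
Assume Hypotheses~\ref{h:smooth}--\ref{h:graph}. Consider either the deterministic model, or the random model with \eqref{U} and $d\ge c\log n$ for some $c>0$. Fix $\gamma,R>0$. If for large $n$ every $g_i$ has a $(\gamma,R)$-robust zero, then there are steady-states $u_n$ that converge on neighbourhoods. Conversely, any such steady-states satisfy $\max_i|g_i(u_{n,i})|\to0$.
\end{thm}

The sufficient and the necessary condition differ only in the borderline case where some frozen field has approximate zeros but no robust one. The sufficient condition holds for every network when the dynamics are confined in the following sense.

\begin{hyp}\label{h:conf}
There is a compact convex set $\Omega\subset\R^m$ whose interior contains the essential range of $u^*$. For all $x\in[0,1]$, $s\in\partial\Omega$, $t\in\Omega$, and all outward unit normals $\nu$ at $s$, we have $\nu\cdot f(x,s)<0$ and $\nu\cdot D(s,t)\le0$.
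\end{hyp}

By compactness, $\nu\cdot f\le-\gamma_0$ for some $\gamma_0>0$. If $\bar u\in\Omega^n$, as is the case for the cell averages of $u^*$, then $\nu\cdot g_i\le-\gamma_0$ on $\partial\Omega$. Hence $g_i$ has degree $(-1)^m$ on the interior of $\Omega$, and we obtain the following.

\begin{cor}\label{cor:conf}
Assume Hypotheses~\ref{h:smooth}--\ref{h:conf} with $\bar u\in\Omega^n$. Then the networks of Theorem~\ref{thm:frozen} have steady-states converging to $u^*$ in $L^1$. In particular, for weights in $[0,1]$, nothing beyond cut-norm convergence is required of the graphs.
\end{cor}

We call an operator stable if its spectrum lies in $\{\operatorname{Re}z\le-\gamma\}$ for some $\gamma>0$.

\begin{thm}\label{thm:stab}
For the networks of Theorem~\ref{thm:frozen}, let $u_n$ be steady-states that converge on neighbourhoods. Suppose that for large $n$ all eigenvalues of the $m\times m$ matrices $g_i'(u_{n,i})$ have real part at most $-\gamma<0$.

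Then the spectrum of $\cL$ in $\{\operatorname{Re}z>-\gamma\}$ consists of isolated eigenvalues of finite multiplicity. Let $Z$ be a compact rectangle in this half-plane whose boundary avoids them. For large $n$, the operators $G'(u_n)$ and $\cL$ have the same number of eigenvalues in $Z$, counted with multiplicity.

In particular, stability of $\cL$ is inherited, and so is the number of unstable eigenvalues when $\cL$ is hyperbolic. For the steady-states of Theorem~\ref{thm:unif} in the cases of Lemma~\ref{lem:sample}, the assumption on the $g_i'$ is automatic when $\cL$ is stable.
\end{thm}

Our last result reaches below the logarithmic scale.

\begin{thm}\label{thm:sparse}
Assume Hypotheses~\ref{h:smooth}, \ref{h:sol} and \ref{h:conf}. Suppose that for some $\gamma>0$,
\begin{equation}\label{eq:mono}
 |g_x^*(s)|\ge\gamma|s-u^*(x)|\qquad\text{for all $s\in\Omega$ and almost every $x$}.
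\end{equation}
Let $A$ be any nonnegative matrices, not necessarily bounded or symmetric, with $\|W_A-W\|_\square\to0$. Then for large $n$ there are steady-states $u_n$ with $\|u_n-u^*\|_1\to0$. Without \eqref{eq:mono} the conclusion can fail, even if $\cL$ is stable.
\end{thm}

We refer to \eqref{eq:mono} as monostability. It concerns one vertex in a frozen environment, so \eqref{eq:cont} may still have many steady-states. By Lemma~\ref{lem:prob}(d), the theorem applies to the random model under Hypothesis~\ref{h:graph} whenever $d\to\infty$.

\section{Proof of Theorems~\ref{thm:unif} and \ref{thm:frozen}}\label{sec:exist}

The argument has four parts.
\begin{enumerate}
\item Section~\ref{sec:lin} constructs a uniformly invertible approximation $\Lambda$ of $\cL$.
\item Section~\ref{sec:trunc} modifies $G$ to a map $H$ that is globally invertible in $L^2$.
\item Section~\ref{sec:loo} bounds the average error over the neighbourhood of every vertex.
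\item Section~\ref{sec:finish} removes the modification, and Section~\ref{sec:lower} proves the lower bound.
\end{enumerate}

\subsection{Preliminary facts}\label{sec:lin}

Write the Jacobian as $G'(w)=-Q[w]+K[w]$. Here $K[w]$ has kernel $W_A(x,y)D_2(w(x),w(y))$, and $Q[w]$ is block diagonal with blocks
\[
 Q[w]_i=-\partial_sf(x_i,w_i)-\sum_jP_{ij}D_1(w_i,w_j).
\]
We abbreviate $Q=Q[\bar u]$ and $K=K[\bar u]$, and we let $\bar K$ be the analogue of $K$ for $\bar A$.

Call a symmetric nonnegative matrix $A$ \emph{admissible} if $\|P\one\|_\infty\le C_0$ and $\|P-\bar P\|_{2\to2}\le\varepsilon_n$. In the deterministic model we take $C_0=1$ and $\varepsilon_n=0$. In the random model with $d\ge c\log n$, we take a large constant $C_0$ and $\varepsilon_n=C_0d^{-1/2}$. By Lemma~\ref{lem:prob}(c), the random matrix is then admissible with high probability.

\begin{lem}\label{lem:lin}
\begin{enumerate}[(a)]
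\item If $Q_0$ is in the essential range of $\cQ$, then every eigenvalue of $-Q_0$ lies in the spectrum of $\cL$. In particular $\cQ^{-1}\in L^\infty$.
\item If the vectors $w$ are uniformly bounded and $\|w-u^*\|_1\to0$, then, uniformly over admissible $A$,
\[
 \|G(w)\|_2+\|Q[w]-\cQ\|_2+\|K[w]-\cK\|_{2\to2}\to0 .
\]
\item Let $M_n$ be uniformly bounded matrix functions converging in measure to $M$. Let $K_n\to K_\infty$ in $\|\cdot\|_{2\to2}$, with $K_\infty$ compact. Then $M_nK_n\to MK_\infty$ and $K_nM_n\to K_\infty M$ in norm.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(Q_0+z)e=0$ with $|e|=1$. Choose sets $Y_k$ of positive measure tending to zero on which $|\cQ-Q_0|\le1/k$. The unit vectors $v_k=e\one_{Y_k}/\|\one_{Y_k}\|_2$ satisfy $\|(\cL-z)v_k\|_2\le1/k+C\|v_k\|_1\to0$. Taking $z=0$ shows that the essential range, which is compact, consists of invertible matrices.

(b) By \eqref{eq:cut}, $\|T_{W_A-W}\|_{2\to2}\to0$. Lemma~\ref{lem:mult} therefore allows us to replace $W_A$ by $W$ in all three terms. Bounded convergence then allows us to replace $w$ by $u^*$ and $x_i$ by $x$. For the third term we use the Hilbert--Schmidt norm.

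(c) Multiplication by $M_n$ and by its adjoint converges strongly, and hence uniformly on compact sets.
\end{proof}

Fix $q>\max\{1,\|\cQ^{-1}\|_\infty\}$, also larger than the upper limit in \eqref{U} when \eqref{U} is assumed. Put $\hat Q_i=\bar Q_i$ if $\bar Q_i$ is invertible with $|\bar Q_i^{-1}|\le q$, and $\hat Q_i=I$ otherwise. Then $\hat Q\to\cQ$ in measure. Since $\cK$ is compact, Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:T}
 \cT_n:=\hat Q^{-1}\bar K\to\cT:=\cQ^{-1}\cK\qquad\text{in }\|\cdot\|_{2\to2}.
\end{equation}
The operator $I-\cT=-\cQ^{-1}\cL$ is invertible. Thus $\Lambda:=-\hat Q+\bar K$ has a uniformly bounded inverse on $L^2$ for large $n$. The same holds on the invariant finite-dimensional space of step functions. Note also that $|\bar Kv|\le C\|v\|_1$.

\subsection{The truncated problem}\label{sec:trunc}

Let $0<\eta\le\rho\le1$, and let $\Pi$ project each coordinate onto the closed ball of radius $\rho$ in $\R^m$. Define
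\[
 \delta_i=|r_i|+|Q_i-\hat Q_i|,\qquad\chi_i=\min\{1,(2-\delta_i/\eta)_+\},\qquad B=\{i:\delta_i>\eta\}.
\]
The vertices in $B$ are called exceptional. With $\chi$ acting by multiplication, set
\[
 N(y)=\chi\,[G(\bar u+y)-\Lambda y],\qquad H(v)=\Lambda v+N(\Pi v).
\]
By construction,
\begin{equation}\label{eq:agree}
 H(v)_i=G_i(\bar u+v)\qquad\text{whenever }\|v\|_\infty\le\rho\text{ and }i\notin B .
\end{equation}

\begin{lem}\label{lem:H}
There are $\rho>0$ and $C_1\ge1$ such that $H$ is a bijection for all $\eta\le\rho$, all large $n$ and all admissible $A$. Moreover, with $\zeta=H(v)-H(v')$,
\begin{equation}\label{eq:H}
 \|v-v'\|_2\le C_1\|\zeta\|_2,\qquad|v-v'|\le C_1\big(|\zeta|+P|\Pi v-\Pi v'|+\|v-v'\|_1\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega$ be a modulus of continuity for $\partial_sf$, $D_1$ and $D_2$ on the relevant compact set. On the convex set $\|y\|_\infty\le\rho$ we have
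\[
 N'(y)=\chi\,[G'(\bar u+y)-G'(\bar u)]+\chi(\hat Q-Q)+\chi(K-\bar K).
\]
Put $\theta=C\omega(\rho)+2\rho$. Since $\chi_i\delta_i\le2\eta$ and $\|K-\bar K\|_{2\to2}\to0$, we obtain
\[
 \|N'(y)\|_{2\to2}\le\theta+o(1),\qquad|N'(y)h|\le\theta|h|+CP|h|+C\|h\|_1 .
\]
Choose $\rho$ so that $\theta\|\Lambda^{-1}\|_{2\to2}\le1/3$ and $\theta q\le1/2$ for all large $n$. The projection $\Pi$ is $1$-Lipschitz in each coordinate. Hence $v\mapsto\Lambda^{-1}N(\Pi v)$ has Lipschitz constant at most $1/2$ in $L^2$, which gives bijectivity and the first bound. For the second bound, write
\[
 \hat Q(v-v')=\bar K(v-v')+N(\Pi v)-N(\Pi v')-\zeta .
\]
Apply $\hat Q^{-1}$ and absorb the term $q\theta|v-v'|$ into the left side.
\end{proof}

We fix this $\rho$ and take $\eta=\rho/(4C_1)$. Since $H(0)=\chi r$, the choice $v'=0$ gives
\begin{equation}\label{eq:H0}
 \|v\|_2\le C_1(\|r\|_2+\|H(v)\|_2),\qquad|v|\le C_1\big(|\chi r|+|H(v)|+P|\Pi v|+\|v\|_1\big),
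\end{equation}
where $C_1|\chi r|\le\rho/2$.

\subsection{The neighbourhood estimate}\label{sec:loo}

Let $C_2$ be twice the maximum of $|D(s,t)|$ over $|s|,|t|\le R+\sup_n\|\bar u\|_\infty+1$. Define
\[
 \cS=\{v:|H(v)|\le C_2P\one_B\}.
\]
This set will account for every forcing that the exceptional vertices can exert on the others.

\begin{prop}\label{prop:loo}
For the networks of Theorem~\ref{thm:frozen},
\[
 \|\one_B\|_1+\|P\one_B\|_\infty+\sup_{v\in\cS}\big(\|v\|_2+\|P|\Pi v|\|_\infty\big)\to0 .
\]
In the random model with $d/\log n\to\infty$, with high probability $B=\emptyset$ and $v=H^{-1}(0)$ satisfies
\[
 \|P|\Pi v|\|_\infty\le C\big(\|r\|_\infty+\sqrt{\log n/d}\,\big).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lin}(b), $\|r\|_2\to0$ and $\delta\to0$ in measure. Hence $\|\one_B\|_1\to0$, and \eqref{eq:H0} gives $\sup_\cS\|v\|_2\to0$. In the deterministic model $P|w|\le\|w\|_1$ for every $w$, so we are done. We turn to the random model.

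\emph{Step 1: deleting the edges at one vertex.}
Let $B^+=\{j:\delta_j>\eta/4\}$. By \eqref{U}, $\hat Q=\bar Q$ for large $n$. Lemma~\ref{lem:prob}(a), applied to each entry of $r_j-\bar r_j$ and $Q_j-\bar Q_j$, then gives
\[
 \mathbb P(j\in B^+)\le Ce^{-cd}\le n^{-2\beta}
\]
for some $\beta\in(0,1]$. So with high probability $\|\one_{B^+}\|_1\le n^{-\beta}$. If $d/\log n\to\infty$, then with high probability $B^+=\emptyset$.

Let $A^{(i)}$ be $A$ with row and column $i$ set to zero. Define $r^{(i)},\delta^{(i)},H^{(i)}$ from $A^{(i)}$, keeping the same $\hat Q$ and $\Lambda$. Since $P_{ij}\le1/d$, we have with high probability
\begin{equation}\label{eq:row}
 \sum_jP_{ij}^2\le C/d\qquad\text{for all }i .
\end{equation}
Thus $\|P-P^{(i)}\|_{2\to2}\le Cd^{-1/2}$. If $C_0$ was chosen large enough, $A$ and all the $A^{(i)}$ are therefore admissible. Steps 2 and 3 are deterministic on the intersection of these events.

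For $j\ne i$ we have $|\delta_j-\delta_j^{(i)}|\le CP_{ij}\le C/d$. So the set $B_i=\{j\ne i:\delta_j^{(i)}>\eta/2\}$ satisfies $B\setminus\{i\}\subset B_i\subset B^+$ for large $n$. Define
\[
 \cS_i=\{v:|H^{(i)}(v)|\le C_2P^{(i)}\one_{B_i}\},\qquad M^{(i)}_j=\one_{B_i}(j)+\sup_{v\in\cS_i}|(\Pi v)_j| ,
\]
with $\sup\emptyset=0$. The vector $M^{(i)}$ is defined for every realization. It has entries in $[0,2]$ and depends only on $A^{(i)}$.

\emph{Step 2: comparing $\cS$ with $\cS_i$.}
Let $v\in\cS$. The vector $G(\bar u+\Pi v)-\Lambda\Pi v$ is bounded, and $\chi_j$ is a Lipschitz function of $\delta_j$. Hence $|H(v)-H^{(i)}(v)|$ is at most $CP_{ij}$ at each $j\ne i$, and at most $C$ at $i$. Also $(P\one_B)_j\le(P^{(i)}\one_{B_i})_j+P_{ij}$ for $j\ne i$.

By \eqref{eq:row}, $H^{(i)}(v)$ is thus within $L^2$ distance $Cn^{-1/2}$ of a vector $\zeta'$ with $|\zeta'|\le C_2P^{(i)}\one_{B_i}$. The preimage $v'$ of $\zeta'$ under $H^{(i)}$ lies in $\cS_i$, and $\|v-v'\|_2\le Cn^{-1/2}$ by \eqref{eq:H}. The Cauchy--Schwarz inequality and \eqref{eq:row} give $(P|v-v'|)_i\le Cd^{-1/2}$. Since $P_{ii}=0$, we conclude that
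\begin{equation}\label{eq:step2}
 (P\one_B)_i+\sup_{v\in\cS}(P|\Pi v|)_i\le(PM^{(i)})_i+Cd^{-1/2}.
\end{equation}

\emph{Step 3: $M^{(i)}$ is small in $L^1$.}
Write $\tilde P=P^{(i)}$, $b=\one_{B_i}$ and $v^0=(H^{(i)})^{-1}(0)$. By \eqref{eq:H0},
\[
 \|v^0\|_2\le C\|r^{(i)}\|_2\le C(\|r\|_2+n^{-1/2}).
\]
If $B^+=\emptyset$, then $\cS_i=\{v^0\}$ and this already bounds $\|M^{(i)}\|_1$.

In general, let $v\in\cS_i$ and $w=|v-v^0|$. By \eqref{eq:H}, $\|w\|_2\le Cn^{-\beta/2}$ and $w\le C(\tilde Pb+n^{-\beta/2}+\tilde Pw)$. Iterating $k$ times and enlarging $C$ gives
\begin{equation}\label{eq:iter}
 w\le C^k\Big(\sum_{l=1}^k\tilde P^lb+n^{-\beta/2}+\tilde P^kw\Big).
\end{equation}
Put $E=\tilde P-\bar P$, so that $\|E\|_{2\to2}\le d^{-1/4}$ for large $n$. We use the identity
\[
 \tilde P^k=E^k+\sum_{l=0}^{k-1}\tilde P^l\bar PE^{k-1-l}
\]
together with $\|\bar Py\|_\infty\le\|y\|_2$ and $\|y\|_\infty\le\sqrt n\|y\|_2$. These yield
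\[
 \|\tilde P^kw\|_\infty\le\big(\sqrt n\,d^{-k/4}+kC_0^k\big)\|w\|_2 .
\]
Take $k=\lceil2\log n/\log d\rceil$. Then $\sqrt n\,d^{-k/4}\le1$, and $C^k=n^{o(1)}$ for every constant $C$ because $d\to\infty$. So \eqref{eq:iter} becomes
\[
 w\le n^{o(1)}\Big(\sum_{l=1}^k\tilde P^lb+n^{-\beta/2}\Big).
\]
The right side does not depend on $v$, and its $L^1$ norm is at most $n^{-\beta/2+o(1)}$. Therefore $\max_i\|M^{(i)}\|_1\le C\|r\|_2+n^{-\beta/3}=o(1)$.

\emph{Step 4: independence.}
Row $i$ of $A$ is independent of $M^{(i)}$. Apply Lemma~\ref{lem:prob}(b) conditionally on $A^{(i)}$ and take a union bound. With probability at least $1-1/n$,
\[
 (PM^{(i)})_i\le e^{2\lambda}\|M^{(i)}\|_1+\frac{2\log n}{\lambda d}\qquad\text{for all }i .
\]
Letting $\lambda\to\infty$ slowly and using \eqref{eq:step2} proves the first assertion. Taking $\lambda=1$ and using the bound of Step~3 for $B^+=\emptyset$ proves the second.
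\end{proof}

\subsection{Exact steady-states}\label{sec:finish}

We will use the Lipschitz bound
\begin{equation}\label{eq:lip}
 |r_i|\le C\big(1+(P\one)_i\big)\|u-\bar u\|_\infty,\qquad\text{valid if }G(u)=0\text{ and }\|u-\bar u\|_\infty\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(i) and (ii)]
Assume \eqref{U}. In both cases $B=\emptyset$ for large $n$. By \eqref{eq:H0}, the vector $v=H^{-1}(0)$ satisfies
\[
 \|v\|_2\le C\|r\|_\infty,\qquad\|v\|_\infty\le C\big(\|r\|_\infty+\|P|\Pi v|\|_\infty\big).
\]
In the deterministic model the last term is at most $\|v\|_2$. In the random model we use Proposition~\ref{prop:loo} and the bound $\|r-\bar r\|_\infty\le C\sqrt{\log n/d}$ from Lemma~\ref{lem:prob}(a). This gives the stated upper bounds.

In particular $\|v\|_\infty<\rho$, so $u_n=\bar u+v$ is a steady-state by \eqref{eq:agree}. The first inequality in \eqref{eq:H} gives uniqueness in the ball of radius $\rho$, and also $\|G'(u_n)^{-1}\|_{2\to2}\le C_1$. The lower bound in (i) is \eqref{eq:lip}.

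Conversely, let $u_n$ be as in (i). Then $\|\bar r\|_\infty\to0$ by \eqref{eq:lip}. For a unit vector $e$ and $h=e\one_{I_i}$ we have
\[
 c\|h\|_2\le\|G'(u_n)h\|_2\le\big(|Q[u_n]_ie|+Cn^{-1/2}\big)\|h\|_2 .
\]
So the blocks $Q[u_n]_i$ have uniformly bounded inverses. They differ from $\bar Q_i$ by $o(1)$, uniformly in $i$, and \eqref{U} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
For uniformly bounded $u$,
\begin{equation}\label{eq:frozen}
 |G_i(u)-g_i(u_i)|\le C(P|u-\bar u|)_i .
\end{equation}
This proves the converse statement.

For existence we use standard properties of the Brouwer degree \cite{Deim}. Let $U_i$ be the sets given by the robust zeros, and put
\[
 \mathcal O=\{\|v\|_\infty<\rho\}\times\prod_{i\in B}U_i .
\]
For $(v,s)\in\overline{\mathcal O}$, define $u_i=s_i$ for $i\in B$ and $u_i=\bar u_i+v_i$ for $i\notin B$. Let
\[
 \zeta=\one_{B^c}\,[G(\bar u+v)-G(u)] .
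\]
Only neighbours in $B$ contribute to $\zeta$, so $|\zeta|\le C_2P\one_B$. Consider the homotopy
\[
 \Theta_t(v,s)=\Big(v-H^{-1}(t\zeta),\ \big((1-t)g_i(s_i)+tG_i(u)\big)_{i\in B}\Big),\qquad0\le t\le1 .
\]

At a zero of $\Theta_t$ we have $v\in\cS$. Proposition~\ref{prop:loo} and \eqref{eq:H0} give $\|v\|_\infty\le\rho/2+o(1)$. Since $|u-\bar u|\le|v|+C\one_B$, the proposition also gives \eqref{eq:nbhd}, uniformly over all zeros. By \eqref{eq:frozen}, $|g_i(s_i)|=o(1)$ for $i\in B$, so $s_i\notin\partial U_i$. Hence $\Theta_t$ has no zero on $\partial\mathcal O$ for large $n$.

The point $H^{-1}(0)$ belongs to $\cS$, and so lies in $\{\|v\|_\infty<\rho\}$. The degree of $\Theta_0$ is therefore $\prod_{i\in B}\deg(g_i,U_i,0)\ne0$, and $\Theta_1$ has a zero. At this zero $G_i(u)=0$ for $i\in B$. For $i\notin B$, \eqref{eq:agree} gives
\[
 G_i(\bar u+v)=H(v)_i=\zeta_i=G_i(\bar u+v)-G_i(u).
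\]
Thus $G(u)=0$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(iii)]
By \eqref{eq:lip}, it suffices to find a vertex with $(P\one)_i\le C$ and $|r_i|\ge c\min\{1,\sqrt{\log n/d}\}$.

Choose a component $\phi$ of $D$ with $\iint W(x,y)\phi(u^*(x),u^*(y))^2\,\drm x\,\drm y>0$, and put $a_{ij}=\phi(\bar u_i,\bar u_j)$. By Lemma~\ref{lem:mult} and bounded convergence, $n^{-2}\sum_{i,j}\bar A_{ij}a_{ij}^2$ tends to this integral. So there are $c_0>0$ and a set $V$ of $\lceil\sqrt n\rceil$ vertices with the following property. For each $i\in V$, at least $c_0n$ indices $j\notin V$ satisfy $\bar A_{ij}a_{ij}^2\ge c_0$.

By Markov's inequality, with high probability at least half of the $i\in V$ satisfy $\sum_{j\in V}P_{ij}\le1$. Condition on the edges inside $V$, and consider only these vertices. Their remaining edges are independent. The chosen component of $r_i$ is
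\[
 b_i+\frac1d\sum_{j\notin V}(\xi_{ij}-p\bar A_{ij})a_{ij},
\]
where $b_i$ is now a constant. We may suppose that $b_i\ge0$, the other case being symmetric.

Let $k=\lfloor\min\{d,\kappa\log n\}\rfloor$, with $\kappa>0$ to be chosen. Split the complement of $V$ into $k$ blocks of size at most $3n/k$, each containing at least $c_0n/(2k)$ of the indices found above. Let $X$ be the part of the sum that comes from one block. Since $p\le1/2$ and $d/k\ge1$,
\[
 \mathbb EX=0,\qquad\mathbb EX^2\ge cd/k,\qquad\mathbb EX^4\le C(d/k)^2 .
\]
H\"older's inequality gives $\mathbb EX_+=\frac12\mathbb E|X|\ge c\sqrt{d/k}$. The Paley--Zygmund inequality then gives $\mathbb P(X\ge c\sqrt{d/k})\ge2c_1$, with $c_1>0$ independent of $\kappa$. By Markov's inequality, with probability at least $1-c_1$ the vertex $i$ has at most $Cd/k$ neighbours in the block.

Both events occur in all $k$ blocks with probability at least $c_1^k$, which exceeds $n^{-1/4}$ for small $\kappa$. When they do, $|r_i|\ge c\sqrt{k/d}$ and $(P\one)_i\le C$. There are at least $\sqrt n/2$ independent trials, so with high probability one of them succeeds.
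\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

Let $\mathbf Q_n=Q[u_n]$ and $K_n=K[u_n]$, and regard $J_n=-\mathbf Q_n+K_n$ as an operator on all of $L^2$. Uniform continuity of $D_1$ and \eqref{eq:nbhd} give
\[
 \max_i|(\mathbf Q_n)_i+g_i'(u_{n,i})|\to0 .
\]
These blocks are uniformly bounded. Hence, for large $n$, $(\mathbf Q_n+z)^{-1}$ is bounded uniformly for $z$ in any given compact subset of $\mathbb H=\{\operatorname{Re}z>-\gamma\}$. By Lemma~\ref{lem:lin}(b), $\mathbf Q_n\to\cQ$ in measure, so the same bound holds for $(\cQ+z)^{-1}$.

The operator $T(z)=(\cQ+z)^{-1}\cK$ is compact and holomorphic on $\mathbb H$, and
\[
 \cL-z=-(\cQ+z)(I-T(z)).
\]
This is invertible for large $z$. The analytic Fredholm theorem now proves the first assertion.

Put $T_n(z)=(\mathbf Q_n+z)^{-1}K_n$. By Lemma~\ref{lem:lin}(b) and (c), $T_n(z)\to T(z)$ in norm. The convergence is uniform on $\partial Z$, because these functions are uniformly Lipschitz in $z$. So for large $n$ and $z\in\partial Z$,
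\[
 (J_n-z)^{-1}=-(\mathbf Q_n+z)^{-1}-(I-T_n(z))^{-1}T_n(z)(\mathbf Q_n+z)^{-1},
\]
and the same formula holds for $\cL$.

The first term is holomorphic near $Z$, so its integral over $\partial Z$ vanishes. The second term converges boundedly in norm to its counterpart for $\cL$, by Lemma~\ref{lem:lin}(c). Thus the spectral projections associated with $Z$ converge in norm, and their ranks are eventually equal. The second term takes values in the step functions. The rank therefore counts the eigenvalues of the matrix $G'(u_n)$ in $Z$. Since $\|J_n\|_{2\to2}\le C$, a single large rectangle gives the statements on stability and on unstable eigenvalues.

Finally, the steady-states of Theorem~\ref{thm:unif} satisfy $\max_i|g_i'(u_{n,i})+\bar Q_i|\to0$. In the random model this uses Lemma~\ref{lem:prob}(a). The last assertion now follows from Lemmas~\ref{lem:sample} and \ref{lem:lin}(a). \qed

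\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

We prove existence here and give the counterexample in Appendix~\ref{app:counter}. Let $\bar A$ and $\bar u$ be the cell averages of $W$ and $u^*$. Then Hypothesis~\ref{h:graph} holds, and so does \eqref{eq:T}. Let $\pi$ be the nearest-point projection onto $\Omega$, applied coordinatewise. For small $\delta>0$, let $\pi_\delta$ be the projection onto the ball $\mathcal B$ of vectors $w$ with $\|w-\bar u\|_2\le\delta$.

For $(u,w)\in\Omega^n\times\mathcal B$ define
\[
 \Gamma_i=G_i(u)+\sum_j\bar P_{ij}\,[D(u_i,\pi w_j)-D(u_i,u_j)] .
\]
By Brouwer's theorem, the map
\[
 (u,w)\mapsto\Big(\pi(u+\Gamma),\ \pi_\delta\big(w-(I-\cT_n)^{-1}(w-u)\big)\Big)
\]
has a fixed point. There, each $\Gamma_i$ is either zero or an outward normal vector at $u_i\in\partial\Omega$. We will show that $w=u$.

Write $\Gamma(x)=g_x^*(u(x))+\Delta(x)+e(x)$, where
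\[
 \Delta(x)=\int_0^1W(x,y)\,[D(u(x),\pi w(y))-D(u(x),u^*(y))]\,\drm y .
\]
The remainder $e$ consists of the change of label in $f$ and of integrals against $W_A-W_{\bar A}$ and $W_{\bar A}-W$. Since $A\ge0$, the norms $\|W_A\|_1$ are bounded. Lemma~\ref{lem:mult} in the norm $\|\cdot\|_{\infty\to1}$ therefore gives $\|e\|_1\to0$. Hence the set $Y=\{|e|\le\delta^2\}$ has measure $1-o(1)$.

For large $n$ we have $\|w-u^*\|_2\le2\delta$, so $|\Delta|\le C\delta$. If $\Gamma(x)\ne0$, Hypothesis~\ref{h:conf} gives $|\Gamma(x)-g_x^*(u(x))|\ge\gamma_0$. For small $\delta$ this cannot happen on $Y$. So $\Gamma=0$ on $Y$, and \eqref{eq:mono} gives $|u-u^*|\le C\delta$ there. Taylor expansion now yields, uniformly on $Y$ as $\delta\to0$,
\[
 g_x^*(u(x))=-\cQ(x)(u-u^*)(x)+o(\delta),\qquad\Delta(x)=\cK(w-u^*)(x)+o(\delta).
\]
To see the second expansion, note that $\pi w=w$ wherever $|w-u^*|\le\sqrt\delta$. The remaining $y$ contribute at most $C\delta^{-1/2}\|w-u^*\|_2^2\le C\delta^{3/2}$.

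It follows that $u-u^*=\cT(w-u^*)+o(\delta)$ on $Y$. Both $u-u^*$ and $\cT(w-u^*)$ are bounded, so the complement of $Y$ contributes $o(1)$ in $L^2$. By \eqref{eq:T}, the vector
\[
 w-(I-\cT_n)^{-1}(w-u)-\bar u=(I-\cT_n)^{-1}\big[u-\bar u-\cT_n(w-\bar u)\big]
\]
has $L^2$ norm less than $\delta$ when $\delta$ is small and $n$ is large. So $\pi_\delta$ is inactive at the fixed point. This forces $w=u$, and hence $\Gamma=G(u)$.

By Hypothesis~\ref{h:conf}, $G_i(u)$ cannot be a nonzero outward normal vector. Thus $G(u)=0$ and $\|u-\bar u\|_2\le\delta$. Letting $\delta\to0$ slowly completes the proof. \qed

\section{Examples}\label{sec:examples}

\subsection{Degree convergence is not sufficient}\label{sec:counter}

Let $m=1$, $W(x,y)=xy$ and $D(s,t)=t$. Let $f$ be smooth, with $f(s)=1-s$ for $s\le7/4$ and $f\ge-49/64$ everywhere. Then $u^*(x)=1+3x/4$ is a steady-state. Here $\cQ=1$, and $\cL=-I+T_W$ has spectrum $\{-1,-2/3\}$.

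Take $A_{ij}=ij/n^2$, except that $A_{nj}=A_{jn}$ equals $1$ for $j>n/2$ and $0$ otherwise. The cut norm converges. The degrees converge uniformly, because the last vertex has normalized degree $\frac12+o(1)$, which matches $\int_0^1W(1,y)\,\drm y$. All hypotheses of \cite[Theorem~3.1]{BHW} therefore hold. However, $\int_{1/2}^1u^*=50/64$, so the last equation satisfies
\[
 G_n(u)\ge\tfrac1{64}-\|u-u^*\|_1-o(1).
\]
No steady-states converge to $u^*$, even in $L^1$. In the language of Theorem~\ref{thm:frozen}, the frozen field $g_n$ has no approximate zero.

The difficulty in \cite{BHW} lies in Lemma~4.7, where integrals of $W_n-W$ over subintervals are bounded by the difference of the total degrees. Lemma~\ref{lem:sample}(b) supplies the missing assumption. The conclusions of \cite{BHW} thus remain valid for constant steady-states and for the sampled graphs of Lemma~\ref{lem:sample}.

\subsection{Twisted states in the Kuramoto model}

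Take $f=0$, $D(s,t)=\sin2\pi(t-s)$, and a ring graphon with Fourier coefficients $c_k$, sampled as in Lemma~\ref{lem:sample}. The twisted state $u^*(x)=\ell x$, with $\ell$ a nonzero integer, has $\cQ=2\pi c_\ell$. Its eigenvalues are $\pi(c_{k+\ell}+c_{k-\ell}-2c_\ell)$, $k\in\mathbb Z$; see \cite{WSG,BHW}. Suppose that $c_\ell>0$ and that these eigenvalues are negative for $k\ne0$.

To remove the eigenvalue at $k=0$, add $-\frac1n\sum_j(u_j-\bar u_j)$ to every equation. This term is linear and has a bounded kernel. Including it in $\cK$, $K[w]$ and $\bar K$ leaves $r$, $Q$ and $N$ unchanged. The proofs of Theorems~\ref{thm:unif}(ii) and \ref{thm:stab} therefore apply as written. Since $\sum_iG_i=0$, the added term vanishes at any steady-state of the modified system.

So for $d\gg\log n$ the twisted state persists uniformly, and it is stable modulo rotation. The proof of Theorem~\ref{thm:unif}(iii) does not use invertibility of $\cL$, so this range of $d$ is optimal.

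\subsection{Lotka--Volterra models}

Let $\xi$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph with $d=c\log n$. For $\lambda>0$ consider
\[
 \frac{\drm u_i}{\drm t}=u_i\Big(1-u_i-\frac\lambda d\sum_j\xi_{ij}u_j\Big).
\]
A positive steady-state solves $(I+\lambda P)u=\one$. By Lemma~\ref{lem:prob}(c), $I+\lambda P$ is positive definite with high probability, so this linear system has exactly one solution.

Apply Theorem~\ref{thm:frozen} with $f=1-s$, $D=-\lambda t$, $W=1$ and $u^*=1/(1+\lambda)$. The frozen fields are $g_i(s)=1-s-\lambda u^*t_i$, where $t_i=\deg(i)/d$, and they have robust zeros. Hence
\[
 \max_i\Big|u_i-1+\frac{\lambda t_i}{1+\lambda}\Big|\to0 .
\]
Let $h(t)=t\log t-t+1$. It is classical that $\max_it_i$ converges in probability to the root $t>1$ of $c\,h(t)=1$; see \cite[Chapter~3]{Bol}. So with high probability a positive steady-state exists if $c>c_*$ and does not exist if $c<c_*$, where
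\[
 c_*=\frac1{h(1+1/\lambda)} .
\]
When it exists it is stable, because its Jacobian $-\operatorname{diag}(u)(I+\lambda P)$ is similar to a negative definite matrix. A threshold for the different model of Gaussian interactions on regular graphs is given in \cite{AN}.

Our results also settle the mutualistic model on a bipartite graphon, which is discussed without proof in \cite[Section~6.4]{BHW}. There $u^*$ is positive and takes two values, and $\cL=-u^*(I-\lambda T_W)$. The parameter restriction in that section is $\lambda\|T_W\|_{2\to2}<1$, so $\cL$ is stable. With sampled labels, Lemma~\ref{lem:sample}(a) and Theorems~\ref{thm:unif} and \ref{thm:stab} give a stable steady-state uniformly close to $(u^*(x_i))_i$ whenever $d\gg\log n$.

\section{Discussion}\label{sec:disc}

For bounded weights, and for random graphs down to $d$ of order $\log n$, the only obstruction to the persistence of a nondegenerate steady-state is local. Up to borderline cases, each vertex must be able to equilibrate against the continuum solution. For general sparse networks this is no longer so. In the example of Appendix~\ref{app:counter}, every frozen field has a robust zero, and yet the steady-state is destroyed.

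Two questions remain for random graphs with $1\ll d\ll\log n$. First, we do not know whether monostability is needed there, since our counterexample is directed and far from random. Second, we have proved nothing about the stability of the steady-states given by Theorem~\ref{thm:sparse}.

\appendix

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

By Lemma~\ref{lem:lin}(a), the essential range of $\cQ$ is a compact set of invertible matrices. The statement about $\bar Q_i$ therefore implies the second half of \eqref{U}.

(a) Before ordering the labels, condition on one of them. The sums defining $\bar r_i$ and $\bar Q_i$ then have independent bounded terms. Almost surely, the conditional means are $O(1/n)$ and $\cQ(x_i)+O(1/n)$, respectively. Hoeffding's inequality and a union bound give
\[
 \max_i\big(|\bar r_i|+|\bar Q_i-\cQ(x_i)|\big)\le C\sqrt{\log n/n}
\]
with high probability.

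The Glivenko--Cantelli theorem gives $\max_i|x_i-i/n|\to0$. So the sampled versions of continuous functions converge in $L^1$. Approximate $W$ and $u^*$ in $L^1$ by continuous functions. The expected sampled error is at most the $L^1$ error, up to $O(1/n)$. Hence $W_{\bar A}\to W$ and $\bar u\to u^*$ in $L^1$, in probability.

(b) Let $\phi(x,y)$ be $D$ or $D_1$ evaluated at $(u^*(x),u^*(y))$. This function is continuous. It is therefore uniformly within $\varepsilon$ of a bounded function that is constant in $y$ on each of finitely many fixed intervals. One interval suffices if $u^*$ is constant. The assumption then gives
\[
 \sup_x\Big|\int_0^1(W_{\bar A}-W)(x,y)\phi(x,y)\,\drm y\Big|\to0 .
\]
Since $\bar u\to u^*$ uniformly, we obtain $\bar r_i=g_x^*(u^*(x))+o(1)=o(1)$ and $\bar Q_i=\cQ(x)+o(1)$, uniformly in $i$ and almost every $x\in I_i$. \qed

\section{Failure of persistence without monostability}\label{app:counter}

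We construct a network in which a few hubs locate the first block of vertices that is still on the continuum branch. The hubs then send a weak signal, which the rest of the network amplifies until that block is forced off the branch.

\emph{The system.}
Choose smooth functions with the following properties.
\begin{itemize}
\item $\beta:\R\to[0,1]$ equals $1$ on $[-20,20]$ and vanishes outside $(-21,21)$.
\item $\psi_1,\psi_2:\R\to[0,1]$ satisfy $\psi_1(0)=\psi_2(0)=0$ and $\psi_2(1)=1$. Also $\psi_1=1$ on $[1,\infty)$ and $\psi_2=0$ on $[2,\infty)$.
\item $S$ is $1$-Lipschitz, $|S|\le3$, and $S(z)=z$ on $[-2,2]$.
\item $|\Phi|\le6$, with $\Phi(z,a)=-2S(z)$ for $|a|\le3$ and $\Phi(z,a)=a-10$ for $9\le a\le11$.
\end{itemize}
Each vertex has a state $(z,b,a^1,a^2,a^3,a^4)\in\R^6$. With products taken entrywise, the equations are
\[
 \dot z=-z+\beta(z)\,P\Phi(z,a^4),\qquad\dot b=b\big(1-(b-2)^2-4z^2\big),\qquad\dot a^l=-a^l+\beta(a^l)\,Py^l,
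\]
where $(y^1,y^2,y^3,y^4)=(b,a^1,\psi_1(a^2),\psi_2(a^3))$.

Hypothesis~\ref{h:conf} holds with $\Omega=[-21,21]^6$. For $W=1$ the constant $u^*=(0,3,3,3,1,1)$ is a steady-state. Its linearization is triangular with spectrum $\{-1,-3,-6\}$, so it is stable.

\emph{The network.}
Fix $0<\varepsilon\le1/100$ and an integer $L$ with $2^{1-L}\le\varepsilon$. The non-bipartite Ramanujan graphs of \cite{LPS} exist in arbitrarily large degrees $\Delta$ and have arbitrarily large girth. Their transition matrices $\Xi$ have nontrivial eigenvalues of modulus at most $2/\sqrt\Delta$. Choose one, on $M$ vertices, with $\Delta\ge4/\varepsilon^2$ and girth greater than $2L+2$.

Define $\phi_k(l)=(-2)^{-\operatorname{dist}(k,l)}$ if $\operatorname{dist}(k,l)\le L$, and $\phi_k(l)=0$ otherwise. Put $o_k=(I+2\Xi)\phi_k$. This vector vanishes at $k$ and has modulus at most $3/\Delta$ at distances $1,\dots,L-1$. It has modulus at most $2^{1-L}$ at all larger distances. Thus $|o_k|\le\varepsilon$.

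The network consists of $M$ blocks $V_k$ of equal size and $4M$ hubs $h_k^1,\dots,h_k^4$. We say that $i$ reads $j$ with weight $P_{ij}$. The nonzero weights are as follows.
\begin{itemize}
\item Each $i\in V_k$ reads each $j\in V_l$ with weight $\Xi_{kl}/|V_l|$, and reads $h^4_k$ with weight $\varepsilon$.
\item $h_k^1$ reads each vertex of $V_k$ with weight $n^{-1/2}$, and $h^2_k$ reads $h^1_k$ with weight $n^{1/2}$.
\item $h^3_k$ reads $h^2_k$ with weight $1$, and reads each $h^2_l$ with $l<k$ with weight $2$.
\item $h^4_l$ reads each $h^3_k$ with weight $10+o_k(l)/\varepsilon$.
\end{itemize}
As the block size grows, the weights between blocks give a kernel within $\varepsilon+o(1)$ of $1$ in cut norm. The weights involving hubs have $L^1$ mass $\varepsilon+o(1)$. Letting $\varepsilon\to0$ slowly therefore gives a sequence of networks with $\|W_A-1\|_\square\to0$.

\emph{The steady-states.}
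At a steady-state every $b_i$ lies in $\{0\}\cup[1,3]$, and $b_i=0$ if $|z_i|>1/2$. The equation $a=\beta(a)y$ forces $a=y$ if $|y|\le20$, and $a>20$ if $y>20$.

Suppose that $b\ne0$ somewhere in the blocks, and let $V_k$ be the first block where this happens. At $h^2_l$ we have $a^2\ge1$ if $b\ne0$ somewhere in $V_l$, and $a^2=0$ otherwise. At $h^3_l$ we then have $a^3=0$ for $l<k$, $a^3=1$ for $l=k$, and $a^3\ge2$ for $l>k$. Hence $a^4=10+o_k(l)/\varepsilon$ at $h^4_l$. In the blocks, $0\le a^4\le1+\varepsilon$.

It follows that $z$ is constant on each block, and that its $M$ values satisfy $z=-2\Xi S(z)+o_k$. Equivalently,
\[
 (I+2\Xi)(z-\phi_k)=2\Xi\,(z-S(z)).
\]
Let $\mu$ be the proportion of blocks with $|z|>2$. The vector $z-S(z)$ vanishes on the other blocks. Since $S(\phi_k)=\phi_k$, it is also bounded by $2|z-\phi_k|$. Using $\|\Xi y\|_2\le\|y\|_1+\varepsilon\|y\|_2$, we find
\[
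 (1-2\varepsilon)\|z-\phi_k\|_2\le4(\sqrt\mu+\varepsilon)\|z-\phi_k\|_2 .
\]
If $\mu\le1/100$, this gives $z=\phi_k$. Then $z=1$ on $V_k$, so $b=0$ on $V_k$, which is a contradiction.

Every steady-state therefore has either $b=0$ on all blocks, or $|z|>2$ on at least one hundredth of them. In both cases it stays a fixed $L^1$ distance from $u^*$. \qed

\end{document}
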